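# Exact multiplicity of oscillating radial solutions of semilinear Neumann problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive radial solutions of $-\Delta u+u=f(u)$ with Neumann conditions that oscillate around a constant solution $\beta$. Work on the Bonheure–Noris–Weth conjecture gives lower bounds for their number. We determine the exact number of those that start below $\beta$. The result holds on every ball and annulus, in every dimension $N\ge2$, for a class of nonlinearities containing all powers $u^p$, $p>1$, and the Keller–Segel exponential. Each of these solutions is determined by its number $j$ of intersections with $\beta$, is radially nondegenerate, and has radial Morse index $j$. For general $f$ we also obtain solutions starting above $\beta$, under a growth condition that is sharp for $N\ge3$.

## 1. Introduction and results

Let $N\ge2$. Let $\Omega\subset\mathbb R^N$ be the annulus $\{A<|x|<R\}$, or the ball $B_R$, in which case we put $A=0$. Consider
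$$
-\Delta u+u=f(u),\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{P}
$$
Let $1=\lambda_1<\lambda_2<\cdots$ be the radial Neumann eigenvalues of $-\Delta+1$ in $\Omega$. The basic assumption is

**(F)** $f\in C^1[0,\infty)$, $f(0)=0$, and there is $\beta>0$ with $f(t)<t$ on $(0,\beta)$ and $f(t)>t$ on $(\beta,\infty)$.

A radial solution has *type $j^-$* if $u(A)<\beta$ and $u-\beta$ has exactly $j$ zeros in $(A,R)$. *Type $j^+$* is defined in the same way with $u(A)>\beta$.

### Known results

Bonheure, Noris and Weth [6] found an increasing solution in the ball when $f'(\beta)>\lambda_2$. They conjectured that solutions with more intersections appear as $f'(\beta)$ passes the higher eigenvalues. Under (F) and $f'(\beta)>\lambda_k$, the following is known for $1\le j\le k-1$.

* Ma, Chen and Lu [9] obtained solutions of both types $j^\pm$ in the ball when $f$ is asymptotically linear. (We use the nodal count of their proof.)
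* Bonheure, Grumiau and Troestler [5] treated powers and a class of further nonlinearities by bifurcation. For the Keller–Segel nonlinearity see [3].
* Boscaggin, Colasuonno and Noris obtained type $j^-$ with no growth condition [7]. They obtained type $j^+$ in annuli, and in balls when $f$ grows at most linearly or satisfies a Pohozaev-type condition [8]. That condition forces $f(t)=O(t^q)$ for some subcritical $q$.

These are lower bounds for the number of solutions. For $N\ge2$, the uniqueness and nondegeneracy results that we know for these solutions are local or asymptotic. For $f(t)=t^p$, Bonheure, Grossi, Noris and Terracini [4] treat variational monotone solutions as $p\to\infty$. Miyamoto [11] parametrizes the branches by $u(0)$ and proves that the increasing solution is nondegenerate when $u(0)$ is small. In dimension one the equation is autonomous, and exact counts follow from monotonicity of the period function (Schaaf [12], Yagasaki [13]).

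### New results

Our main theorem uses the following hypothesis. It implies (F) and allows supercritical growth.

**(H)** $f\in C^1[0,\infty)\cap C^3(0,\infty)$, $f(0)=0$, $f(\beta)=\beta$ for some $\beta>0$, and $f''>0$ on $(0,\infty)$. On the interval $\{f'>1\}$, the function $\kappa=f''/(f'-1)$ is nonincreasing and convex.

**Theorem 1.** *Assume (H), let $\Omega$ be any ball or annulus, and let $j\ge1$.*

1. *Problem (P) has a solution of type $j^-$ if and only if $f'(\beta)>\lambda_{j+1}$. This solution $u_j$ is unique.*
2. *The operator $-\Delta+1-f'(u_j)$, acting on radial functions with Neumann conditions, has trivial kernel and exactly $j$ negative eigenvalues.*
3. *For fixed $A$, the value $u_j(A)$ is a $C^1$ function of $R$ with negative derivative.*

*In particular, if $\lambda_k<f'(\beta)\le\lambda_{k+1}$, then (P) has exactly $k-1$ radial solutions with $u(A)<\beta$. A nonconstant nondecreasing radial solution exists if and only if $f'(\beta)>\lambda_2$, and it is unique.*

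In each of the following examples $\kappa$ is a sum of nonincreasing convex functions, so (H) holds.

* **Lin–Ni–Takagi equation.** For $f(t)=t^p$ with any $p>1$,
$$\kappa(t)=(p-1)\sum_{n\ge0}p^{-n}t^{-1-n(p-1)}.$$
Thus a solution of type $j^-$ exists exactly when $p>\lambda_{j+1}$, and it is unique. By the implicit function theorem these solutions form a smooth graph over $p\in(\lambda_{j+1},\infty)$. There are no turning points, secondary radial bifurcations or further components of this type.
* **Keller–Segel equation.** Consider $-\Delta v+v=\mu e^v$ with $0<\mu<1/e$, and let $v_-<1<v_+$ be its constant solutions. Evaluation at a minimum shows that nonconstant radial Neumann solutions exceed $v_-$. Then $u=v-v_-$ solves (P) with $f(t)=v_-(e^t-1)$. Here $\kappa(t)=\sum_{n\ge0}(v_-e^t)^{-n}$ and $f'(\beta)=v_+$.
* **An asymptotically linear example**, as in [9]. For $f(t)=2(t-1+e^{-t})$ we have $\kappa(t)=\sum_{n\ge1}(2e^{-t})^n$.

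Uniqueness fails under (F) alone: if $f$ is affine near $\beta$ with slope $\lambda_{j+1}$, there is a continuum of solutions of type $j^-$. It also fails for type $j^+$ under (H), since for some supercritical powers and radii there are infinitely many such solutions [11].

Our second result extends the existence theorem of [9], and that of [8] for the Laplacian in a ball.

**Theorem 2.** *Let $\Omega=B_R$. Assume (F), $f'(\beta)>\lambda_k$, and, as $t\to\infty$,*
$$f(t)=o\big(t^{\frac{N+2}{N-2}}\big)\ \text{ if }N\ge3,\qquad \log f(t)=o(t^2)\ \text{ if }N=2 .$$
*Then (P) has solutions of both types $j^+$ and $j^-$ for $1\le j\le k-1$. For $N\ge3$ the statement is false if $o$ is replaced by $O$.*

Theorem 2 is a short consequence of shooting and the existence of ground states [1, 2]. Most of the paper is devoted to Theorem 1.

**Method.** We construct a functional $J$ for the linearized equation. Its derivative contains the expression from Schaaf's period criterion [12], plus a term due to the damping $(N-1)/r$. That term has the favourable sign where $u$ increases and the unfavourable sign where $u$ decreases. We show that each ascending arc compensates for the next descending arc, by reflecting about the maximum between them. Reflection of consecutive arches is classical for linear equations; see Makai [10].

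## 2. Reduction to one oscillation

Assume (H) in Sections 2–4. Put
$$m=N-1,\qquad c(r)=m/r,\qquad g(t)=f(t)-t.$$
For $d\in(0,\beta)$ let $u=u(\cdot\,;d)$ solve
$$u''+cu'+g(u)=0,\qquad u(A)=d,\quad u'(A)=0. \tag{2.1}$$

The energy $\frac12u'^2+\int_\beta^ug$ is nonincreasing. Hence $u$ is global and bounded, and $u\ge d$. By convexity, $g(u)/(u-\beta)\ge g(d)/(d-\beta)>0$, so $u-\beta$ has infinitely many zeros by Sturm's theorem. At a critical point, uniqueness gives $u\ne\beta$, and therefore $u''\neq0$.

The critical points thus form a sequence
$$A=R_0<R_1(d)<R_2(d)<\cdots .$$
Those of even index are minima below $\beta$, and those of odd index are maxima above $\beta$. Each $R_j$ is $C^1$ in $d$. The function $u$ is a solution of (P) of type $j^-$ exactly when $R_j(d)=R$.

As $d\downarrow0$, we have $u\to0$ locally uniformly. As $d\uparrow\beta$, the quotient $(u-\beta)/(d-\beta)$ converges in $C^2_{\rm loc}[A,\infty)$ to the solution of
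$$\omega''+c\omega'+g'(\beta)\omega=0,\qquad \omega(A)=1,\quad\omega'(A)=0.$$
Let $R_j^*$ be the $j$-th critical point of $\omega$ in $(A,\infty)$. Then
$$R_j(0+)=\infty,\qquad R_j(\beta-)=R_j^*,\qquad R>R_j^*\iff f'(\beta)>\lambda_{j+1}, \tag{2.2}$$
where the equivalence is Sturm's theorem.

Write $y=u'$ and $Q=g'(u)$. The linearized equation is
$$(r^mw')'+r^mQw=0. \tag{2.3}$$
For a nontrivial solution define a continuous Prüfer angle by $w=-\varrho\cos\vartheta$ and $r^mw'=\varrho\sin\vartheta$, with $\varrho>0$. Then
$$\vartheta'=r^{-m}\sin^2\vartheta+r^mQ\cos^2\vartheta. \tag{2.4}$$
In particular, $\vartheta$ crosses odd multiples of $\pi/2$ only upwards.

Differentiating (2.1) gives
$$\big(r^m(y'w-yw')\big)'=mr^{m-2}yw .$$
Integration yields the usual Sturm property:

**(S)** A solution of (2.3) has a zero strictly between any two consecutive critical points of $u$. If one of these points is $0$, the solution is assumed regular there.

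The heart of the proof is the following upper bound.

**Proposition 3.** *Let $a<\rho<b$ be consecutive critical points of $u$, with $a$ a minimum. Let $w$ solve (2.3) with $w(a)=-1$ and $w'(a)=0$, and take $\vartheta(a)=0$. Then*
$$\vartheta(\rho)<\pi,\qquad \vartheta(b)<2\pi .$$

**Proof of Theorem 1, given Proposition 3.** Let $\Theta$ be the angle of $w=-\partial_du$, with $\Theta(A)=0$. Equation (2.4) is $\pi$-periodic in the angle, and its solutions cannot cross for $r>0$. Applying Proposition 3 successively with $a=R_0,R_2,R_4,\dots$ gives $\Theta(R_j)<j\pi$ for all $j\ge1$. By (S), $w$ has at least $j$ zeros in $(A,R_j)$. Hence
$$\big(j-\tfrac12\big)\pi<\Theta(R_j)<j\pi. \tag{2.5}$$

So $w'(R_j)$ has sign $(-1)^{j-1}$, while $u''(R_j)$ has sign $(-1)^j$. Differentiating $u'(R_j(d);d)=0$ gives
$$R_j'(d)=\frac{w'(R_j)}{u''(R_j)}<0 .$$
Together with (2.2), this proves parts 1 and 3.

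Replace $Q$ by $Q+\mu$ in (2.3). The angle at $R$ is strictly increasing in $\mu$, and it equals $(i-1)\pi$ at the $i$-th radial Neumann eigenvalue $\mu_i$ of $-\Delta-Q$. Thus (2.5) gives $\mu_j<0<\mu_{j+1}$, which is part 2.

Finally, a radial solution with $u(A)>\beta$ decreases initially. So the nonconstant nondecreasing solutions are exactly those of type $1^-$. ∎

## 3. The ascending arc

Fix $a,\rho,b,w$ as in Proposition 3. Rescaling $r$ multiplies $g$ by a positive constant. It changes neither $\kappa=g''/g'$ nor the assertion of the proposition. We may therefore assume
$$g'(\beta)=1 .$$

On $\{g'>0\}$ define
$$S=\frac{2\kappa^2-3\kappa'}9=\frac{5g''^2-3g'g'''}{9g'^2}.$$
By (H), both $\kappa$ and $S$ are positive and nonincreasing, and $S\ge\kappa^2/9$.

Let $\kappa_*=\kappa(\beta)$. For $t\le\beta$ we have $g'(t)\le e^{\kappa_*(t-\beta)}$, and for $t\ge\beta$ we have $g''\le\kappa_*g'$. Integrating,
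$$-g(t)<\frac1{\kappa_*}\quad(t\ge0),\qquad 1<g'(t)\le1+\kappa_*g(t)\quad(t>\beta). \tag{3.1}$$

From now on $g,\kappa,S$ are evaluated at $u(r)$. Put
$$W=r^m(gw'-Qyw),\qquad\text{so that}\qquad W'=-r^mg''(u)\,y^2w. \tag{3.2}$$
Where $Q>0$, define
$$J=Q^{-2/3}\Big(W-\frac\kappa3r^my^2w'\Big),\qquad \Lambda=Q^{-2/3}r^my^2w',\qquad B=\frac23c\kappa+Sy .$$
The basic identity is
$$J'=B\Lambda. \tag{3.3}$$
To verify it, let $T=\frac13\kappa r^my^2w'$. Using $y'=-g-cy$ and (2.3),
$$T'=r^m\Big[\tfrac13\kappa'(u)y^3w'-\tfrac23\kappa y(g+cy)w'-\tfrac13\kappa Qy^2w\Big].$$
Since $g''(u)=\kappa Q$, this gives
$$(W-T)'=\tfrac23\kappa y\,(W-T)+B\,r^my^2w'.$$
Now (3.3) follows from $Q'=\kappa yQ$.

The identity holds for every solution $\psi$ of (2.3), and we write $J[\psi]$ and $\Lambda[\psi]$ for the corresponding quantities. Note also that
$$J=-r^mQ^{1/3}yw\qquad\text{wherever }w'=0\text{ and }Q>0. \tag{3.4}$$

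**Lemma 4.** *There is $a_*\in[a,\rho)$ such that $w'(a_*)=0$ and $Q,w',J$ are positive on $(a_*,\rho]$. If $a_*>a$, then also $Q(a_*)>0$ and $J(a_*)>0$. Moreover, $w(\rho)>0$ and $\pi/2<\vartheta(\rho)<\pi$.*

*Proof.* By (S), $w$ has a first zero $z_0\in(a,\rho)$, and $w'(z_0)>0$. Let $a_*$ be the last zero of $w'$ in $[a,z_0)$.

If $Q(a_*)<0$, then $(r^mw')'=-r^mQw<0$ just to the right of $a_*$. This is impossible because $w'>0$ there. So $Q(a_*)\ge0$. Since $Q$ is strictly increasing on $[a,\rho]$, it is positive on $(a_*,\rho]$.

If $a_*>a$, then $\int_a^{a_*}r^mQw\,dr=0$, with $w<0$ on this interval. This forces $Q(a_*)>0$, and (3.4) gives $J(a_*)>0$.

If $a_*=a$, then $J(a+)=0$. This is clear when $Q(a)>0$. When $Q(a)=0$, put $t=r-a$. Then $y\asymp t$, $Q\asymp t^2$, $\kappa=O(t^{-2})$ and $w'=O(t^3)$, so $J=O(t^{5/3})$.

We have $B>0$ on $(a_*,\rho]$. By (3.3), $J$ is positive and increasing to the right of $a_*$ as long as $w'>0$. Suppose $w'$ had a first zero in $(z_0,\rho]$. There $w>0$, so (3.4) would give $J\le0$, a contradiction.

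Hence $w'$ and $J$ are positive on $(a_*,\rho]$, and $z_0$ is the only zero of $w$ in $[a,\rho]$. The remaining assertions follow. ∎

This proves the first inequality of Proposition 3.

## 4. The full oscillation

### 4.1 Reflection about the maximum

Put $r_1=\rho-s$ and $r_2=\rho+s$. For a function $X$ of $r$, write $X_i(s)=X(r_i)$. A dot denotes $d/ds$. Set
$$c_0=c(\rho),\qquad v_i=|y_i|,\qquad Y_i=r_i^{m/2}v_i,\qquad l_i=\dot Y_i/Y_i .$$
On the two arcs, $y_1=v_1$, $y_2=-v_2$ and $\dot u_i=-v_i$. Also $c_1>c_0>c_2$ and $c_1+c_2\ge2c_0$.

**Lemma 5.**

1. *We have $b-\rho<\rho-a$. For $0<s<b-\rho$,*
$$l_1>l_2,\qquad Y_1>Y_2,\qquad v_1>v_2,\qquad u_1<u_2.$$
2. *We have $c_0<2$, and $y<1/(\kappa_*c_0)$ on $[a,\rho]$.*
3. *There is $s_0\in(0,b-\rho)$ such that $g_2/v_2\ge c_0/2$ on $(0,s_0]$ and $g_2/v_2\le c_0/2$ on $[s_0,b-\rho)$.*

*Proof.* (1) Let $\sigma=\min\{\rho-a,b-\rho\}$. On $(0,\sigma)$,
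$$\ddot Y_i+q_iY_i=0,\qquad q=Q-\frac{m(m+2)}{4r^2},$$
with $Y_i(0)=0$ and $\dot Y_1(0)=\dot Y_2(0)>0$. Since $q'(\rho)>0$, we have $q_2>q_1$ for small $s>0$.

The Wronskian $E=\dot Y_1Y_2-Y_1\dot Y_2$ satisfies $\dot E=(q_2-q_1)Y_1Y_2$. Suppose $q_2>q_1$ on $(0,s)$, where $s<\sigma$. Then $E>0$ on $(0,s]$, so $Y_1/Y_2$ increases from $1$. It follows that $v_1>v_2$ and $u_1<u_2$ on $(0,s]$. As $g'$ is increasing, $q_2>q_1$ at $s$ too. All these inequalities therefore persist on $(0,\sigma)$, and $E(\sigma)>0$.

If $\sigma=\rho-a$, then $Y_1(\sigma)=0$ and $\dot Y_1(\sigma)\le0$, so $E(\sigma)\le0$. This also holds when $a=0$, because $r^{m/2}y$ is $C^1$ up to $0$. Hence $\sigma=b-\rho<\rho-a$.

(2) Between $a$ and the next point where $u=\beta$, the function $n=y/(\beta-u)$ goes from $0$ to $+\infty$. Strict convexity of $g$ gives $n'<1-cn+n^2$ there. At the first point where $n=1$ we have $n'\ge0$, so $c<2$ at that point. Hence $c_0<2$.

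At a maximum point of $y$ in $(a,\rho)$ we have $c_0y<cy=-g<1/\kappa_*$, by (3.1).

(3) The function $h=r_2^mv_2$ satisfies
$$\dot h=r_2^mg_2,\qquad \ddot h=c_2\dot h-Q_2h. \tag{4.1}$$
Let $\eta=\dot h/h=g_2/v_2$. While $u_2\ge\beta$,
$$\dot\eta=-Q_2+c_2\eta-\eta^2\le-1+c_0^2/4<0 .$$
Thus $\eta$ decreases from $+\infty$ to $0$ as $u_2$ descends to $\beta$. It is negative on the rest of the arc. ∎

By part 1 and the monotonicity of $\kappa$ and $S$, whenever $0<s<b-\rho$ and $Q_1>0$ we have
$$Q_1<Q_2,\qquad\kappa_1\ge\kappa_2,\qquad S_1\ge S_2,\qquad B_1>|B_2|. \tag{4.2}$$
The inequality $Q_1<Q_2$ does not require $Q_1>0$.

### 4.2 Comparison near the maximum

Put $s_a=\rho-a_*$.

**Lemma 6.** *We have $s_0<s_a$. For $0<s\le s_0$,*
$$\Lambda_1\ge|\Lambda_2|,\qquad J_2>J_1>0 .$$

*Proof.* Let $\phi,\psi$ solve (2.3) with
$$\phi(\rho)=0,\quad\phi'(\rho)=1,\qquad\psi(\rho)=1,\quad\psi'(\rho)=0.$$
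Then $w=w'(\rho)\phi+w(\rho)\psi$, and both coefficients are positive by Lemma 4. We treat $\phi$ and $\psi$ separately.

*Step 1: $\phi'(r_1)>0$ and $\phi'(r_1)\ge|\phi'(r_2)|$ for $0<s\le s_0$.*

We use the following comparison with the function $h$ of (4.1). Suppose that on $[0,s_0]$, with continuous $\alpha$ and $\gamma$,
$$\ddot\chi=\alpha\dot\chi-\gamma\chi,\qquad\chi(0)=0,\quad\dot\chi(0)>0,\qquad M:=\alpha\dot h-\gamma h-\ddot h\ge0 .$$
The function $e^{-\int\alpha}(\dot\chi h-\chi\dot h)$ vanishes at $0$ and has derivative $e^{-\int\alpha}M\chi$. So $\chi/h$ is nondecreasing while $\chi>0$. Consequently $\chi>0$ and $\dot\chi/\chi\ge\dot h/h\ge c_0/2$ on $(0,s_0]$.

Let $\Phi_1(s)=-\phi(r_1)$ and $\Phi_2(s)=\phi(r_2)$. Then $\dot\Phi_i=\phi'(r_i)$ and
$$\ddot\Phi_1=c_1\dot\Phi_1-Q_1\Phi_1,\qquad \ddot\Phi_2=-c_2\dot\Phi_2-Q_2\Phi_2 .$$
For $\chi=\Phi_1$ we get
$$M=(c_1-c_2)\dot h+(Q_2-Q_1)h\ge0.$$
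For $\chi=e^{c_0s}\Phi_2$ we have $\alpha=2c_0-c_2$ and $\gamma=Q_2+c_0(c_0-c_2)$, so
$$M=(c_0-c_2)(2\dot h-c_0h)\ge0 .$$
Hence $\Phi_i>0$, and $n_i=\dot\Phi_i/\Phi_i$ satisfy $n_1\ge c_0/2$ and $n_2\ge-c_0/2$. Furthermore,
$$\frac d{ds}\Big[r_2^m(\dot\Phi_1\Phi_2-\Phi_1\dot\Phi_2)\Big]=r_2^m\Big[(c_1+c_2)\dot\Phi_1\Phi_2+(Q_2-Q_1)\Phi_1\Phi_2\Big]\ge0 .$$
So $n_1\ge n_2$, and $\Phi_1/\Phi_2$ is nondecreasing from the value $1$. Thus $n_1\ge|n_2|$ and $\Phi_1\ge\Phi_2$, which proves Step 1.

Let $I=(0,s_0]\cap(0,s_a)$. On $I$ we have $0<Q_1<Q_2$ and $Y_1>Y_2$, so
$$\Lambda_1[\phi]\ge|\Lambda_2[\phi]|\quad\text{on }I. \tag{4.3}$$

*Step 2: $\psi'(r_1)>0$ and $\Lambda_1[\psi]\ge|\Lambda_2[\psi]|$ on $I$.*

Set
$$P=r^my^2Q^{-1/3},\qquad \xi=\frac{\psi'}{yQ^{1/3}} .$$
The function $\xi$ extends continuously to $\rho$, with value $\xi_0=Q(\rho)^{2/3}/g(u(\rho))>0$. Direct calculation gives $J[\psi]=P\xi'$ and $\Lambda[\psi]=Py\xi$. Since $J[\psi](\rho)=0$, identity (3.3) becomes
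$$P_i\dot\xi_i=\int_0^sB_iy_iP_i\xi_i,\qquad i=1,2. \tag{4.4}$$
In particular $\xi_1$ is positive and increasing, so $\psi'(r_1)>0$.

The ratio $K=P_1/P_2$ increases from $K(0+)=1$, because
$$\dot K/K=2(l_1-l_2)+\tfrac13(\kappa_1v_1-\kappa_2v_2)>0 .$$
Fix $C>1$. The inequality $|\xi_2|<CK\xi_1$ holds for small $s$. If it holds on $(0,s)$, then (4.2) and (4.4) give $|\dot\xi_2|\le CK\dot\xi_1$ there. Hence
$$|\xi_2(s)|\le\xi_0+CK(s)\big(\xi_1(s)-\xi_0\big)<CK(s)\xi_1(s).$$
So it holds on all of $I$. Letting $C\downarrow1$ gives $P_2|\xi_2|\le P_1\xi_1$. Since $v_2<v_1$, Step 2 follows.

*Step 3: conclusion.* If $s_a\le s_0$, Steps 1 and 2 give $\phi'(a_*)>0$ and $\psi'(a_*)\ge0$. This contradicts $w'(a_*)=0$. Hence $s_0<s_a$ and $I=(0,s_0]$.

Combining (4.3) with Step 2 gives $\Lambda_1\ge|\Lambda_2|$. Finally, $J_1>0$ by Lemma 4, and by (3.3) and (4.2),
$$J_2-J_1=\int_0^s(B_1\Lambda_1+B_2\Lambda_2)>0 .\qquad∎$$

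### 4.3 End of the proof of Proposition 3

Suppose that $\vartheta(b)\ge2\pi$. Let $b_*\in(\rho,b]$ be the first point where $\vartheta=2\pi$, and put $s_b=b_*-\rho$. Then $w$ has exactly one zero $z$ in $[\rho,b_*]$, and
$$w>0\text{ on }[\rho,z),\qquad w<0\text{ on }(z,b_*],\qquad w'<0\text{ on }[z,b_*),\qquad w'(b_*)=0 .$$
If $Q(b_*)<0$, then (2.3) would give $w'>0$ just to the left of $b_*$. So $Q(b_*)\ge0$, and $Q>0$ on $[\rho,b_*)$.

We also have $s_0<s_b$. Otherwise Lemma 6 would give $J(b_*)>0$, whereas (3.4) gives $J(b_*)\le0$.

**Step 1: a bound on the descending arc.** We claim that on $[\rho+s_0,b_*)$,
$$w'<0,\qquad \frac J{|\Lambda|}\le\frac\kappa3+\frac{\kappa_*c_0^2}4. \tag{4.5}$$
Where $w'<0$, the definitions give
$$\frac J{|\Lambda|}=\frac\kappa3+\frac W{r^my^2|w'|}. \tag{4.6}$$

By (3.2), $W(b_*)\le0$ and $W'>0$ on $(z,b_*)$. So $W<0$ on $[z,b_*)$, which proves (4.5) there. Evaluating $W$ at $z$ also shows that $u(z)>\beta$.

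It remains to treat $[\rho+s_0,z]$ when $\rho+s_0<z$. On this interval Lemma 5 gives
$$Q>1,\qquad 0<g\le \tfrac12c_0|y|<|y| .$$
The function $Z=r^m(gw'-yw)$ satisfies
$$Z(z)<0,\qquad Z'=r^m(Q-1)(yw'-gw).$$
At any zero of $Z$ in $[\rho+s_0,z)$ we would have
$$Z'=r^m(Q-1)\,w\,\frac{y^2-g^2}g>0 .$$
This is impossible at the last such zero, so $Z<0$ throughout. Thus $w'<0$ and $|y|w<g|w'|$. By (3.1),
$$r^{-m}W=-g|w'|+Q|y|w\le(Q-1)g|w'|\le\kappa_*g^2|w'|\le\frac{\kappa_*c_0^2}4y^2|w'| .$$
With (4.6), this proves (4.5).

**Step 2: a Riccati comparison.** Let $\bar s=\min\{s_a,s_b\}$, so $\bar s>s_0$. On $[s_0,\bar s)$ define
$$\delta_1=J_1/\Lambda_1>0,\qquad\delta_2=-J_2/\Lambda_2=J_2/|\Lambda_2| .$$
Lemma 6 gives $\delta_1(s_0)<\delta_2(s_0)$. We claim that
$$0<\delta_1<\delta_2\quad\text{on }[s_0,\bar s). \tag{4.7}$$

Put $D=J/\Lambda=g/y^2-Qw/(yw')-\kappa/3$. Then
$$\frac{\Lambda'}\Lambda=-\frac23\kappa y+2\frac{y'}y-\frac{Qw}{w'}=3\frac{y'}y+c-\frac13\kappa y+yD,
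\qquad D'=B-D\,\frac{\Lambda'}\Lambda .$$
The quotient $y'/y$ equals $-l_1-c_1/2$ at $r_1$ and $l_2-c_2/2$ at $r_2$. Therefore
$$\dot\delta_1=-B_1-\Big(3l_1+\frac{c_1}2+\frac{\kappa_1v_1}3\Big)\delta_1+v_1\delta_1^2,$$
$$\dot\delta_2=-B_2-\Big(3l_2-\frac{c_2}2+\frac{\kappa_2v_2}3\Big)\delta_2-v_2\delta_2^2 .$$

Suppose there is a first point where $\delta_1=\delta_2=\delta>0$. By (4.2),
$$B_1-B_2\ge S_1v_1+S_2v_2\ge(v_1+v_2)\kappa_2^2/9 .$$
Using also $l_1>l_2$, $\kappa_1v_1\ge\kappa_2v_2$ and $c_1+c_2\ge2c_0$, we get at that point
$$\dot\delta_2-\dot\delta_1\ge c_0\delta-(v_1+v_2)\Big(\delta^2-\frac{\kappa_2^2}9\Big).$$
By (4.5) and Lemma 5,
$$\delta^2-\frac{\kappa_2^2}9\le2\delta\Big(\delta-\frac{\kappa_2}3\Big)\le\frac{\kappa_*c_0^2}2\,\delta,\qquad v_1+v_2<\frac2{\kappa_*c_0}.$$
Hence $\dot\delta_2-\dot\delta_1>0$. This is impossible at a first zero of $\delta_2-\delta_1$, so (4.7) holds.

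**Step 3: contradiction at $\bar s$.**

*Case $s_a\le s_b$.* Here $s_a\le b-\rho<\rho-a$, so $a_*>a$. Lemma 4 gives $Q(a_*)>0$, $J(a_*)>0$ and $w'(a_*)=0$. Thus $\delta_1\to+\infty$ as $s\uparrow s_a$. But $\delta_2\le\kappa_1/3+\kappa_*c_0^2/4$ stays bounded above. This contradicts (4.7).

*Case $s_b<s_a$.* Here $\delta_1$ has a positive limit at $s_b$, and $Q(b_*)\ge Q_1(s_b)>0$.

* If $b_*<b$, then $J(b_*)<0$ by (3.4). So $\delta_2<0$ near $s_b$.
* If $b_*=b$, then $J(b)=0$, and both $y$ and $w'$ have simple zeros at $b$. Hence $|\Lambda|\asymp(b-r)^3$, and (3.3) gives $J=O((b-r)^4)$. So $\delta_2\to0$.

Both alternatives contradict (4.7).

Therefore $\vartheta(b)<2\pi$. This completes the proofs of Proposition 3 and Theorem 1. ∎

## 5. Proof of Theorem 2

We use the following theorem of Berestycki and Lions [2] for $N\ge3$, and of Berestycki, Gallouët and Kavian [1] for $N=2$.

> Let $h$ be continuous and odd, with $\lim_{t\to0}h(t)/t\in(-\infty,0)$ and $\int_0^\zeta h>0$ for some $\zeta>0$. If $N\ge3$, assume $h(t)=o(t^{(N+2)/(N-2)})$ as $t\to\infty$. If $N=2$, assume $|h(t)|\le C_\varepsilon e^{\varepsilon t^2}$ for every $\varepsilon>0$. Then $-\Delta V=h(V)$ has a positive, radial, radially nonincreasing $C^2$ solution in $\mathbb R^N$ that tends to $0$ at infinity.

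**Existence.** We follow the shooting scheme of [7, 8]. Let $g(t)=f(t)-t$, extended by $0$ to $t<0$. This function is locally Lipschitz. For $d\ge0$, the solution of (2.1) with $A=0$ is global, because $u'^2\le2\int_\beta^dg$.

We first find $d^*>\beta$ such that $u'(r;d^*)<0$ on $(0,R]$. If $\int_\beta^\infty g<\infty$, the bound on $u'$ shows that $u>\beta$ on $[0,R]$ for large $d$. Any such $d$ will do.

Otherwise, define $\tilde g=g$ on $[0,\infty)$ and $\tilde g(t)=t(1+t)$ on $[-1,0]$. Apply the quoted theorem to $h(t)=\tilde g(t-1)$, $t\ge0$, extended oddly. Then $U=V-1$ is a nonconstant, nonincreasing solution of $U''+cU'+\tilde g(U)=0$.

Uniqueness for the initial value problem forces $\tilde g(U(0))>0$, so $U(0)>\beta$. At a critical point $r>0$, monotonicity would give $U''=0$, hence $\tilde g(U)=0$, and $U$ would be constant. So $U'<0$ on $(0,\infty)$.

Take $d^*=U(0)$. Then $u(\cdot\,;d^*)=U$ until $U$ reaches $0$, and afterwards $r^mu'$ is a negative constant. Thus $d^*$ has the required property.

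For $d\ne\beta$, let $\theta_d(r)$ be the continuous polar angle of $(u-\beta,-r^mu')/(d-\beta)$, with $\theta_d(0)=0$. It is nondecreasing in $r$, and it has positive derivative at the zeros of $u-\beta$. As $d\to\beta$, $\theta_d(R)$ tends to the corresponding angle of the linearized equation. That angle exceeds $(k-1)\pi$ because $f'(\beta)>\lambda_k$. On the other hand, $\theta_0(R)=0$ and $\theta_{d^*}(R)<\pi$.

For each $1\le j\le k-1$, continuity gives a value of $d$ in $(0,\beta)$ and one in $(\beta,d^*)$ with $\theta_d(R)=j\pi$. The corresponding solutions satisfy $u'(R)=0$ and meet $\beta$ exactly $j$ times. They are positive, since a nonzero solution that reaches $0$ has $u'<0$ from then on.

**Sharpness.** Let $N\ge3$ and $f(t)=t^p$ with $p=\frac{N+2}{N-2}$, so $\beta=1$. For large $R$ we have $f'(1)>\lambda_2$. We show that there is no solution of type $1^+$ for large $R$.

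Such a solution is decreasing. Pohozaev's identity gives
$$\int_0^Rr^mu^2\,dr=R^N\Big(\frac{u(R)^2}2-\frac{u(R)^{p+1}}{p+1}\Big).$$
Hence $u(R/2)\le Cu(R)$, with $C=(N2^{N-1})^{1/2}$. Let $\varepsilon=2^{-1/(p-1)}$.

If $Cu(R)\le\varepsilon$, then $u''\ge u/2$ on $[R/2,R]$. This gives $\cosh(R/\sqrt8)\le C$, which bounds $R$.

Otherwise $u\ge\varepsilon/C$ on $[0,R]$. Then $g(u)/(u-1)$ is bounded below by a positive constant depending only on $N$. Since $u-1$ has only one zero, Sturm's theorem again bounds $R$ in terms of $N$. ∎

## References

1. H. Berestycki, T. Gallouët, O. Kavian, *Équations de champs scalaires euclidiens non linéaires dans le plan*, C. R. Acad. Sci. Paris Sér. I 297 (1983), 307–310.
2. H. Berestycki, P.-L. Lions, *Nonlinear scalar field equations I*, Arch. Rational Mech. Anal. 82 (1983), 313–345.
3. D. Bonheure, J.-B. Casteras, B. Noris, *Multiple positive solutions of the stationary Keller–Segel system*, Calc. Var. PDE 56 (2017); arXiv:1603.07374.
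4. D. Bonheure, M. Grossi, B. Noris, S. Terracini, *Multi-layer radial solutions for a supercritical Neumann problem*, J. Differential Equations 261 (2016); arXiv:1508.01619.
5. D. Bonheure, C. Grumiau, C. Troestler, *Multiple radial positive solutions of semilinear elliptic problems with Neumann boundary conditions*, Nonlinear Anal. 147 (2016); arXiv:1603.05610.
6. D. Bonheure, B. Noris, T. Weth, *Increasing radial solutions for Neumann problems without growth restrictions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012), 573–588.
7. A. Boscaggin, F. Colasuonno, B. Noris, *Multiple positive solutions for a class of $p$-Laplacian Neumann problems without growth conditions*, ESAIM Control Optim. Calc. Var. 24 (2018), 1625–1644.
8. A. Boscaggin, F. Colasuonno, B. Noris, *A priori bounds and multiplicity of positive solutions for $p$-Laplacian Neumann problems with sub-critical growth*, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020); arXiv:1802.07110.
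9. R. Ma, T. Chen, Y. Lu, *Proof of the Bonheure–Noris–Weth conjecture on oscillatory radial solutions of Neumann problems*, arXiv:1503.03218.
10. E. Makai, *On a monotonic property of certain Sturm–Liouville functions*, Acta Math. Acad. Sci. Hungar. 3 (1952), 165–172.
11. Y. Miyamoto, *Structure of the positive radial solutions for the supercritical Neumann problem $\varepsilon^2\Delta u-u+u^p=0$ in a ball*, J. Math. Sci. Univ. Tokyo 22 (2015); arXiv:2001.01239.
12. R. Schaaf, *A class of Hamiltonian systems with increasing periods*, J. Reine Angew. Math. 363 (1985), 96–109.
13. K. Yagasaki, *Monotonicity of the period function for $u''-u+u^p=0$ with $p\in\mathbb R$ and $p>1$*, J. Differential Equations 255 (2013), 1988–2001.
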